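\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\McORA}{\texttt{McORA}\xspace}
\newcommand{\GFQ}{\texttt{GFQ}\xspace}
\newcommand{\PF}{\texttt{PF}\xspace}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\SAMT}{\texttt{SAM}-\textsc{Threshold}\xspace}
\newcommand{\UT}{\texttt{U}-\textsc{Threshold}\xspace}
\newcommand{\QT}{\texttt{Q}-\textsc{Threshold}\xspace}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{\Alph{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Group Fairness vs Individual Welfare in Online Allocation:\\ A Short Proof of the Optimal Trade-off}
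\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Pareto-optimal trade-off between proportional fairness and competitiveness in multi-class online resource allocation, due to Zargari, Nekouyan Jazi, Sun and Tan. Both directions come from one quantity: the amount of resource needed to keep the utility above a given function of the highest valuation seen. A price list shows that this amount suffices, and one summation by parts shows that it is necessary. The same two steps prove the optimality of their algorithm for quotas, and the first step gives their $(\gamma,\beta)$-fairness guarantee. The original proofs assume that rate limits never bind. We remove this assumption from the competitive ratios. We also show that it cannot be removed from the proportional fairness guarantee, and that small rate limits worsen this guarantee by at most $1-1/K$ with $K$ classes.
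\end{abstract}

\section{Introduction}

This paper concerns \emph{Multi-class Online Resource Allocation} (\McORA), a model of Zargari, Nekouyan Jazi, Sun and Tan \cite{ZNST25}. A divisible resource is handed out to agents who arrive one at a time. Each agent belongs to one of $K$ classes, and valuations in class $j$ lie in $[1,\theta_j]$, where $\theta_1\le\dots\le\theta_K$. Resource held back for a class that never arrives is wasted, so fairness to the classes competes with total utility.

The main theorem of \cite{ZNST25} measures this conflict exactly. Put $\alpha_j=1+\ln\theta_j$. When agents can accept any amount of resource, $\beta$-proportional fairness ($\beta$-\PF) is attainable if and only if $\beta\ge\beta_{\min}:=\frac1K\sum_j\alpha_j$. The best competitive ratio of a $\beta$-\PF algorithm is then
\begin{equation}\label{eq:frontier}
\alpha(\beta):=\alpha_K\Big(1-\frac{1}{K\beta}\sum\nolimits_{j<K}\alpha_j\Big)^{-1},
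\end{equation}
and a set-aside algorithm, \SAMT, attains it. The original proof integrates the threshold functions of this algorithm. For the lower bounds it uses two continuous hard instances, describes an arbitrary algorithm by local and global utilization functions, and solves the resulting inequalities with Gronwall's inequality. We ask two questions.

\begin{center}
\textit{Is there a direct reason why the upper and lower bounds agree?\\ Do they survive when agents can accept only small amounts?}
\end{center}

\subsection{Our Contributions and Techniques}

\textbf{A short proof of the trade-off.}
Guaranteeing utility $cv$ whenever the highest valuation is $v\in[1,\theta]$ takes exactly $c(1+\ln\theta)$ units of resource. Fairness demands this of every class, with $c=B/(K\beta)$, where $B$ is the budget. Competitiveness demands it of class $K$, with $c=B/\alpha$, if that class arrives first. Formula \eqref{eq:frontier} says that these amounts add up to $B$. We turn this count into a proof of Theorems 3--6 of \cite{ZNST25}, for the same algorithm and with the same constants. It uses one finite hard instance and no differential inequality, and it assumes nothing about how an arbitrary algorithm divides its budget. The whole proof is in Appendices \ref{app:upper} and \ref{app:lower}.

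\textbf{The role of rate limits.}
The model of \cite{ZNST25} gives each agent an arbitrary rate limit $r_t$, while its proofs set $r_t=B$ and treat this as no loss of generality. We confirm this for the competitive ratio. For fairness it is false: with arbitrary rate limits and $K\ge2$, no online algorithm is $\beta_{\min}$-\PF. We prove the fairness guarantee whenever $r_t\ge B/(K\beta)$, which includes the case proved in \cite{ZNST25}, and we prove it with an additive loss of $1-1/K$ in all other cases.

\textbf{The other two fairness notions.}
Replacing $cv$ by other functions of $v$ gives the optimal competitive ratio under quotas (Theorems 1 and 2 of \cite{ZNST25}), with no case distinction in either bound. It also gives the $(\gamma,\beta)$-fairness guarantee (Theorem 7 there). We do not revisit the remaining results on $(\gamma,\beta)$-fairness, namely Theorems 8 and 9 and Corollary 1.

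\section{Related Work}

The model, the algorithms and the optimal bounds are those of \cite{ZNST25}, and our tools adapt classical single-class arguments. What we add is the direct reduction of the fairness theorems to those arguments, together with the results on rate limits.

\textbf{Online allocation with one class.}
Increasing price sequences as hard instances go back to El-Yaniv, Fiat, Karp and Turpin \cite{EFKT01}. The exponential threshold and the ratio $1+\ln\theta$ for online knapsack are due to Zhou, Chakrabarty and Lukose \cite{ZCL08}. Our price lists are a continuous form of the nested booking limits of Ball and Queyranne \cite{BQ09}. Lemma \ref{lem:ramp} is the averaging over prefixes behind the lower bounds of \cite{ZCL08,BQ09}, written for a general target. Sun et al.\ \cite{SZL20} handle rate limits by a primal-dual analysis. We instead split each valuation at a threshold, a device familiar from prophet inequalities \cite{SC84}.

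\textbf{Prescribed guarantees.}
Spending just enough to keep pace with a required utility is the idea of the threat-based policy of \cite{EFKT01} and of CR-Pursuit \cite{LYP19}. Angelopoulos, D\"urr, Elenter and Lefki \cite{ADEL24} decide which stepwise price-dependent ratios are achievable in one-way trading, by testing whether the least required utilization fits in the budget. Our targets play the role of their profiles.

\textbf{Fairness across classes.}
Approximate proportional fairness and set-aside budgets appear in Banerjee et al.\ \cite{BGH23}, where the agents are known in advance. Zargari et al.\ \cite{ZNH25} extend \McORA to indivisible units and overlapping classes. Borst and Springer \cite{BS26} study a trade-off between class envy-freeness and welfare in online matching. We know of no earlier simplification of the proofs in \cite{ZNST25}.

\section{Problem Formulation and Preliminaries}

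\subsection{Problem Formulation}

Agent $t$ reveals a valuation $v_t$, a class $j_t\in[K]$ and a rate limit $r_t>0$. The algorithm then irrevocably chooses $x_t\in[0,r_t]$, subject to $\sum_t x_t\le B$. The agent is \emph{fully served} if $x_t=r_t$. The number of agents is unknown, so a guarantee must hold on every prefix of an instance. Throughout, $\bx$ is the algorithm's allocation and $\bw$ is any feasible allocation. We write
\[
U_j(\bw)=\sum\nolimits_{t:\,j_t=j}v_tw_t,\qquad W_j=\sum\nolimits_{t:\,j_t=j}w_t
\]
for the utility of class $j$ and the amount it receives under $\bw$.

\subsection{Assumptions and Performance Metrics}

\begin{assumption}
The numbers $B$ and $1\le\theta_1\le\dots\le\theta_K$ are known in advance, and $v_t\in[1,\theta_{j_t}]$ for all $t$.
\end{assumption}

Let $\ALG=\sum_jU_j(\bx)$ and $\OPT=\max_{\bw}\sum_jU_j(\bw)$. An algorithm is \emph{$\alpha$-competitive} if $\OPT\le\alpha\cdot\ALG$ on every instance.

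\begin{definition}[$\beta$-Proportional Fairness]
For $\beta\ge1$, an algorithm is $\beta$-\PF if $\sum_jU_j(\bw)/U_j(\bx)\le K\beta$ for every instance and every feasible $\bw$. Here $0/0=0$, and $a/0=\infty$ for $a>0$.
\end{definition}

\subsection{Targets and Pools}

\begin{definition}[Target and Pool]
A \emph{target} is a continuous, nondecreasing, piecewise $C^1$ function $f:[1,\theta]\to[0,\infty)$. Its \emph{pool} is a stock of resource with a price on each unit. It has $f(1)$ units at price $1$, and units of density $f'(y)/y$ at the prices $y\in(1,\theta]$. The amount priced at most $v$ and the size of the pool are therefore
\[
\psi_f(v)=f(1)+\int_1^v\frac{f'(y)}{y}\,dy,\qquad \cost(f)=\psi_f(\theta).
\]
An agent who \emph{visits} the pool takes unsold units, cheapest first, until its rate limit is reached or no unit priced at most its valuation is left.
\end{definition}

The prices only guide the allocation, and nobody pays them. The density is chosen so that
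\begin{equation}\label{eq:total}
\text{the units priced at most $v$ have total price }\ f(1)+\int_1^v y\cdot\frac{f'(y)}{y}\,dy=f(v).
\end{equation}
The main theorem needs only linear targets. For $f(v)=cv$ on $[1,\theta_j]$ we have $\psi_f(v)=c(1+\ln v)$ and $\cost(f)=c\alpha_j$.

\begin{remark}[Pools and Threshold Functions]\label{rem:threshold}
The unit at position $u$ has price $\phi(u)=\min\{v:\psi_f(v)\ge u\}$. When $u$ units are already sold, a visitor with valuation $v$ takes the largest admissible amount $a$ that maximizes $av-\int_u^{u+a}\phi$. This is the threshold rule of \cite{ZNST25}, with ties resolved in favor of the agent. For $f(v)=cv$ with $c>0$, the threshold function is $\phi(u)=\max\{1,e^{u/c-1}\}$.
\end{remark}

\section{\McORA with $\beta$-\PF Guarantees}\label{sec:pf}

\subsection{Pareto-Optimal Efficiency-Fairness Trade-off}

Fix $\beta\ge\beta_{\min}$ and set
\begin{equation}\label{eq:cg}
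c=\frac{B}{K\beta},\qquad g=\frac{B-c\sum_j\alpha_j}{\alpha_K}\ge0,\qquad\text{so that}\qquad c+g=\frac{B}{\alpha(\beta)}.
\end{equation}

\begin{algorithm}[h]
Give each class $j$ a local pool with target $cv$ on $[1,\theta_j]$\;
Open a global pool with target $gv$ on $[1,\theta_K]$\;
\While{agent $t$ arrives}{
Agent $t$ visits the local pool of class $j_t$, and then the global pool with what remains of $r_t$\;
Let $x_t$ be the total amount taken\;
}
\caption{\SAMT \cite{ZNST25}, in terms of pools}\label{alg:sam}
\end{algorithm}

By Remark \ref{rem:threshold}, the thresholds of Algorithm \ref{alg:sam} are those in Theorem 5 of \cite{ZNST25}. At $\beta=\beta_{\min}$ the global pool is empty, and we obtain the algorithm \UT of their Theorem 3.

\begin{theorem}[$\alpha$-Competitiveness vs $\beta$-\PF]\label{thm:upper}
For every $\beta\ge\beta_{\min}$, Algorithm \ref{alg:sam} is feasible and $\alpha(\beta)$-competitive, whatever the rate limits. It is $\beta$-\PF on all instances in which every $r_t\ge B/(K\beta)$, and in particular when $r_t=B$.
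\end{theorem}

Appendix \ref{app:upper} contains the proof. The next theorem, proved in Appendix \ref{app:lower}, shows that neither guarantee can be improved without weakening the other.

\begin{theorem}[Pareto Optimality]\label{thm:lower}
Suppose an online algorithm is $\beta$-\PF and $\alpha$-competitive on the instances with $r_t=B$, where $\alpha=\infty$ is allowed. Then
\begin{equation}\label{eq:budget}
\alpha_K\max\Big\{\frac1\alpha,\frac1{K\beta}\Big\}+\sum_{j<K}\frac{\alpha_j}{K\beta}\le1 .
\end{equation}
In particular, $\beta\ge\beta_{\min}$ and $\alpha\ge\alpha(\beta)$.
\end{theorem}

The two conclusions are Theorems 4 and 6 of \cite{ZNST25}. Each term in \eqref{eq:budget} is the share of the budget that one class can force the algorithm to spend.

\subsection{Fairness with Small Rate Limits}

Some condition on the rate limits is needed for the fairness part of Theorem \ref{thm:upper}. Take $K=2$ and $B=\theta_1=\theta_2=\beta=1$. Send an agent of class $1$ with rate limit $\epsilon<1/2$, and then an agent of class $2$ with rate limit $1$. Algorithm \ref{alg:sam} returns $\bx=(\epsilon,1/2)$. Against $\bw=(\epsilon,1-\epsilon)$, the average utility ratio is $3/2-\epsilon>\beta$. The reason is that a class with a tiny demand contributes a ratio of $1$ while using almost none of the budget of $\bw$. Every online algorithm suffers from this effect.

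\begin{theorem}[Arbitrary Rate Limits]\label{thm:rates}
Allow arbitrary rate limits.
\begin{enumerate}
\item[(i)] Algorithm \ref{alg:sam} with parameter $\beta\ge\beta_{\min}$ is $(\beta+1-1/K)$-\PF.
\item[(ii)] Every $\beta$-\PF online algorithm satisfies $\sum_j\alpha_j/(K\beta-j+1)\le1$. Hence $\beta>\beta_{\min}$ if $K\ge2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:rates}. The example above shows that (i) cannot be improved in general.

\section{\McORA with \GFQ Guarantees}\label{sec:gfq}

Under \emph{group fairness by quantity} (\GFQ), class $j$ must receive at least $m_j\ge0$ units, where $M=\sum_jm_j\le B$. These quotas also bind $\OPT$, and only instances on which they can be met are considered. Define, on $[1,\theta_K]$,
\[
h(v)=(B-M)v+\sum\nolimits_jm_j\min\{v,\theta_j\},\qquad f_\alpha(v)=\big(h(v)/\alpha-M\big)^+ .
\]
Thus $h(v)$ is the largest utility compatible with the quotas when no valuation exceeds $v$. The target $f_\alpha$ is what an $\alpha$-competitive algorithm must earn beyond the utility $M$ that the quotas guarantee. Let $\alpha^*$ be the least $\alpha\ge1$ with $\cost(f_\alpha)\le B-M$.

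The algorithm \QT of \cite{ZNST25} first serves each agent from the unfilled quota of its class. The agent then visits a single pool, with target $f_{\alpha^*}$, with what remains of its rate limit.

\begin{theorem}[\GFQ Guarantee]\label{thm:gfq}
\QT meets the quotas and is $\alpha^*$-competitive, whatever the rate limits.
\end{theorem}

\begin{theorem}[\GFQ Lower Bound]\label{thm:gfqlower}
Every online algorithm that meets the quotas has competitive ratio at least $\alpha^*$, even when $r_t=B$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:gfq}. There we also check that $\alpha^*$ and the thresholds agree with the closed forms of \cite{ZNST25}.

\section{\McORA with $(\gamma,\beta)$-Fairness Guarantees}\label{sec:gamma}

For $\gamma>0$, let $G(z)=z^{1-\gamma}/(1-\gamma)$, with $G=\ln$ when $\gamma=1$. An allocation $\bx$ is \emph{$(\gamma,\beta)$-fair} if $\sum_jG(U_j(\bw))\le\sum_jG(\beta U_j(\bx))$ for all feasible $\bw$. As in the proof in \cite{ZNST25}, we take $r_t=B$ and assume that every class has an arrival. Put $s=(\gamma-1)/\gamma$. Given $\beta_1,\dots,\beta_K\ge1$, define
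\[
A_j=\sum\nolimits_{i\ne j}\min\{1,\theta_i^{-s}\},\qquad f_j(v)=\frac{B}{\beta_j}\cdot\frac{v}{1+A_jv^s}\quad\text{on }[1,\theta_j].
\]
Each $f_j$ is increasing because $s<1$. Also let
\[
b(v_1,\dots,v_K)=\bigg(\frac{\sum_j\beta_j^{\gamma-1}v_j^{-s}}{\sum_jv_j^{-s}}\bigg)^{1/(\gamma-1)}\ \text{ if }\gamma\ne1,\qquad b=\prod\nolimits_j\beta_j^{1/K}\ \text{ if }\gamma=1 .
\]

\begin{theorem}[$(\gamma,\beta)$-Fairness Guarantee]\label{thm:gamma}
If $\sum_j\cost(f_j)\le B$, then serving each class $j$ from its own pool with target $f_j$ is $(\gamma,\beta)$-fair, where $\beta$ is the maximum of $b$ over $\prod_j\{1,\theta_j\}$.
\end{theorem}

Minimizing over the $\beta_j$ gives Theorem 7 of \cite{ZNST25}. The proof is in Appendix \ref{app:gamma}.

\section{Conclusions and Future Work}

The optimal trade-off for $\beta$-\PF and the optimal ratio for \GFQ both say that the costs of certain targets sum to the budget. Their upper and lower bounds agree because the same cost is both sufficient and necessary. With small rate limits, Theorems \ref{thm:upper}--\ref{thm:rates} locate the trade-off to within an additive $1-1/K$ in $\beta$. Its exact form in that setting remains open.

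\appendix

\section{Proofs of Section \ref{sec:pf}}

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

\begin{lemma}\label{lem:pool}
Let $z_t$ be the amount that agent $t$ takes from a pool with target $f$. If some visitor with valuation $p$ is not fully served, then $\sum_t\min\{v_t,p\}\,z_t\ge f(p)$.
\end{lemma}

\begin{proof}
That visitor left no unit priced at most $p$ unsold. Each such unit went to an agent for whom $\min\{v_t,p\}$ is at least its price. By \eqref{eq:total}, these prices total $f(p)$.
\end{proof}

\noindent\textbf{Feasibility.} The pools hold $c\sum_j\alpha_j+g\alpha_K=B$ units in all.

\medskip\noindent\textbf{Fairness.} Every agent $t$ of class $j$ satisfies $cv_t\le U_j(\bx)$. If $t$ is fully served, this holds because $r_t\ge c$. Otherwise it is Lemma \ref{lem:pool} for the local pool. Hence $U_j(\bw)\le U_j(\bx)W_j/c$, and
\[
\sum\nolimits_j\frac{U_j(\bw)}{U_j(\bx)}\le\sum\nolimits_j\frac{W_j}{c}\le\frac Bc=K\beta .
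\]

\noindent\textbf{Competitiveness.} If all agents are fully served, then $\bx$ is optimal. Otherwise let $p$ be the highest valuation of an agent who is not fully served, and let $S=\sum_t(v_t-p)^+r_t$. Since $v=\min\{v,p\}+(v-p)^+$ and all agents above $p$ are fully served,
\begin{equation}\label{eq:split}
\sum\nolimits_tv_tx_t=\sum\nolimits_t\min\{v_t,p\}\,x_t+S,\qquad
\sum\nolimits_tv_tw_t\le\sum\nolimits_t\min\{v_t,p\}\,w_t+S .
\end{equation}
The agent defining $p$ visited a local pool and the global pool, so Lemma \ref{lem:pool} gives $\ALG\ge(c+g)p+S$. Also $\OPT\le Bp+S$. By \eqref{eq:cg} and $\alpha(\beta)\ge1$, we get $\OPT\le\alpha(\beta)\cdot\ALG$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{lemma}\label{lem:ramp}
Let $f$ be a target on $[1,\theta]$, let $n\ge1$, and put $q=\theta^{1/n}$. If $V_i:=\sum_{l=0}^iq^lz_l\ge f(q^i)$ for $i=0,\dots,n$, then $\sum_{i=0}^nz_i\ge\cost(f)/q$.
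\end{lemma}

\begin{proof}
We have $\sum_iz_i=V_0+\sum_{i=1}^n(V_i-V_{i-1})/q^i$. Every $V_i$ has a nonnegative coefficient here, since $q\ge1$. We may therefore replace $V_i$ by $f(q^i)$ to get
\[
\sum_{i=0}^nz_i\ge f(1)+\sum_{i=1}^n\int_{q^{i-1}}^{q^i}\frac{f'(y)}{q^i}\,dy\ge\frac{\cost(f)}{q},
\]
where the last step uses $q^i\le qy$ in the $i$-th integral.
\end{proof}

The \emph{ramp} of class $j$ consists of $n+1$ agents of that class, with rate limit $B$ and valuations $1,q_j,\dots,q_j^n$, where $q_j=\theta_j^{1/n}$. Present the ramps of classes $K,K-1,\dots,1$, in this order.

Stop after any agent, say of class $j$ and valuation $v$, and let $\bw$ give this agent the whole budget. Fairness forces $U_j(\bx)\ge Bv/(K\beta)$. If $j=K$, no other class has arrived, so competitiveness also forces $U_K(\bx)\ge Bv/\alpha$. Thus $U_j(\bx)\ge c_jv$ along the ramp of class $j$, where
\[
c_j=\frac{B}{K\beta}\quad(j<K),\qquad c_K=B\max\Big\{\frac1\alpha,\frac1{K\beta}\Big\}.
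\]
By Lemma \ref{lem:ramp}, class $j$ receives at least $c_j\alpha_j/q_j$ units. These amounts sum to at most $B$, and letting $n\to\infty$ gives \eqref{eq:budget}. The two entries of the maximum give $\alpha\ge\alpha(\beta)$ and $\beta\ge\beta_{\min}$. \qed

\subsection{Proof of Theorem \ref{thm:rates}}\label{app:rates}

(i) If every agent of class $j$ is fully served, then $U_j(\bw)/U_j(\bx)\le1$. Otherwise define $p$ and $S$ as in \eqref{eq:split}, using only the agents of class $j$. Lemma \ref{lem:pool} for the local pool gives
\[
\frac{U_j(\bw)}{U_j(\bx)}\le\frac{W_jp+S}{cp+S}\le\max\Big\{1,\frac{W_j}{c}\Big\}.
\]
If some $W_j\ge c$, these maxima sum to at most $B/c+K-1=K\beta+K-1$. If not, they sum to $K\le K\beta$.

\medskip\noindent (ii) Fix $0<\epsilon<B/K$. Before the instance of Appendix \ref{app:lower}, send one agent from each class $i<K$, with valuation $1$ and rate limit $\epsilon$. Stop after an agent of valuation $v$ in the ramp of class $j$. Let $\bw$ give $B-K\epsilon$ to this agent, and $\epsilon$ to the single agent so far of each class $i<j$. Each of these $j-1$ classes contributes a ratio of at least $1$, so
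\[
U_j(\bx)\ge\frac{(B-K\epsilon)\,v}{K\beta-j+1}.
\]
Apply Lemma \ref{lem:ramp}, including in $z_0$ everything given to class $j$ up to the first agent of its ramp. Sum over $j$, and let $n\to\infty$ and $\epsilon\to0$. This gives the stated inequality. For $K\ge2$ its left side exceeds $\sum_j\alpha_j/(K\beta)=\beta_{\min}/\beta$, so $\beta>\beta_{\min}$. \qed

\section{Proofs of Section \ref{sec:gfq}}\label{app:gfq}

Integration by parts gives
\begin{equation}\label{eq:parts}
\psi_f(v)=\frac{f(v)}{v}+\int_1^v\frac{f(y)}{y^2}\,dy .
\end{equation}
So $\cost(f_\alpha)$ is continuous in $\alpha$ and strictly decreasing while positive. It tends to $0$ as $\alpha\to\infty$, and it reaches $0$ if $M>0$. Hence $\alpha^*$ exists.

\subsection{Proof of Theorem \ref{thm:gfq}}

The quotas are served first, so they are met, and the pool fits in the remaining $B-M$ units. If all agents are fully served, then $\bx$ is optimal. Otherwise take $p$ and $S$ as in \eqref{eq:split}, and value each unit given to agent $t$ at $\min\{v_t,p\}$.

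Under any $\bw$ that meets the quotas, $m_j$ units of class $j$ are worth at most $\min\{p,\theta_j\}$ each. At most $B-M$ other units remain, worth at most $p$ each. So $\OPT\le h(p)+S$. Under $\bx$, the $M$ quota units are worth at least $1$ each. Lemma \ref{lem:pool} then gives
\[
\ALG\ge M+f_{\alpha^*}(p)+S\ge h(p)/\alpha^*+S\ge\OPT/\alpha^*. \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:gfqlower}}

Consider an $\alpha$-competitive algorithm that meets the quotas, and let $q=\theta_K^{1/n}$. In round $i=0,\dots,n$, send one agent from each class $j$, with valuation $\min\{q^i,\theta_j\}$ and rate limit $B$. Let $z_i$ be the amount allocated in round $i$.

The instance may end after any round. Hence $z_0\ge M$. After round $i$ we also have $\OPT=h(q^i)$ and $\ALG\le\sum_{l\le i}q^lz_l$. Therefore
\[
\sum\nolimits_{l\le i}q^lz_l\ge\max\{M,h(q^i)/\alpha\}=M+f_\alpha(q^i).
\]
Lemma \ref{lem:ramp} for the target $M+f_\alpha$ gives $B\ge(M+\cost(f_\alpha))/q$. Letting $n\to\infty$ shows that $\alpha\ge\alpha^*$. \qed

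\subsection{Closed Forms}

If $M=B$, the definition gives $\alpha^*=h(\theta_K)/B$. Now let $M<B$. Since $\cost(f_1)\ge f_1(1)=B-M$, the number $\alpha^*$ is the unique root of $\cost(f_\alpha)=B-M$. Put $\theta_0=1$ and
\[
C_j=B-\sum_{i<j}m_i,\qquad D_j=\sum_{i<j}m_i\theta_i,\qquad X_j=\sum_{i=j}^{K-1}m_i\ln\frac{\theta_K}{\theta_i}.
\]
For $v\in[\theta_{j-1},\theta_j]$ we have $h(v)=C_jv+D_j$ and $\int_v^{\theta_K}h'(y)\,dy/y=C_j\ln(\theta_K/v)-X_j$.

If $\alpha M\le B$, then $f_\alpha=h/\alpha-M$, and the equation $\cost(f_\alpha)=B-M$ reads $\alpha=\alpha_0^*:=1+\ln\theta_K-X_1/B$. So $\alpha^*=\alpha_0^*$ whenever $M\le B/\alpha_0^*$. In this case set $v^*=1$ and $k=1$.

Otherwise $h(1)=B<\alpha^*M<h(\theta_K)$, the last inequality because $\cost(f_{\alpha^*})>0$. So $h(v^*)=\alpha^*M$ for some $k$ and some $v^*\in(\theta_{k-1},\theta_k]$, and
\[
\alpha^*M=C_kv^*+D_k,\qquad \alpha^*(B-M)=C_k\ln(\theta_K/v^*)-X_k .
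\]
With $\xi=(B-M)v^*/M$, these equations are equivalent to
\[
\alpha^*=\frac{D_k}{M}+\frac{C_k\,\xi}{B-M},\qquad
\xi e^{\xi}=\frac{\theta_K(B-M)}{M}\exp\Big(-\frac{X_k}{C_k}-\frac{D_k(B-M)}{C_kM}\Big).
\]
This is the Lambert $W$ formula in Theorem 1 of \cite{ZNST25}, with $j^*=k$. In both cases, for $j\ge k$ and $v\in[\theta_{j-1},\theta_j]$ with $v\ge v^*$,
\[
\psi_{f_{\alpha^*}}(v)=f_{\alpha^*}(1)+\frac1{\alpha^*}\Big(C_j\ln\frac{v}{v^*}+\sum_{i=k}^{j-1}m_i\ln\frac{\theta_i}{v^*}\Big).
\]
Solving for $v$ gives the threshold functions of that theorem.

\section{Proof of Section \ref{sec:gamma}}\label{app:gamma}

\subsection{Proof of Theorem \ref{thm:gamma}}

Here let $v_j$ denote the highest valuation in class $j$. The offline problem is to maximize the concave function $\sum_jG(v_jW_j)$ subject to $\sum_jW_j\le B$. Its first-order conditions give $W_j$ proportional to $v_j^{-s}$, so the optimal utilities satisfy
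\[
U_j^*=\frac{Bv_j}{1+v_j^s\sum_{i\ne j}v_i^{-s}}\le\beta_jf_j(v_j)\le\beta_jU_j(\bx).
\]
The first inequality is the definition of $A_j$. The second is Lemma \ref{lem:pool}, unless the agent with valuation $v_j$ is fully served, in which case $U_j(\bx)\ge Bv_j\ge f_j(v_j)$.

Since $(U_j^*)^{1-\gamma}$ is proportional to $v_j^{-s}$, the number $b=b(v_1,\dots,v_K)$ satisfies $\sum_jG(U_j^*)=\sum_jG(bU_j^*/\beta_j)$. For $\gamma=1$ this identity is immediate. As a function of any one $v_j^{-s}$, the quantity $b$ is a power of a linear-fractional function, and so is monotone. Hence $b\le\beta$, and $\sum_jG(U_j^*)\le\sum_jG(\beta U_j(\bx))$. \qed

\medskip
Finally, \eqref{eq:parts} gives
\[
\psi_{f_j}(v)=\frac{B}{\beta_j}\Big(\frac1{1+A_jv^s}+\frac1s\ln\frac{(1+A_j)v^s}{1+A_jv^s}\Big)
\]
for $\gamma\ne1$, and $\psi_{f_j}(v)=B(1+\ln v)/(K\beta_j)$ for $\gamma=1$. These are the utilization functions in Theorem 7 of \cite{ZNST25}.

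\end{document}
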